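\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\pat}{\partial}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ZC}{Z_{\rm C}}
\newcommand{\CO}{{\cal O}}

\begin{document}

\centerline{\large\bf Zeros and Complete Asymptotics of the Partition Function}
\vskip 3mm
\centerline{\large\bf of a Multi-Component Coulomb Gas on a Circle}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Coulomb gas on a circle with arbitrary positive integer charges is considered at inverse temperature $\beta=2$ and fixed total charge $M$. We prove that its partition function has no zeros in an explicit, $M$-independent region of rescaled fugacities. In this region the fugacity of the double charges can be any positive number, while those of the higher charges are bounded. Throughout the region the logarithm of the partition function has a complete asymptotic expansion in odd powers of $M$, with analytic coefficients. This gives the asymptotics of the canonical partition function, including the prefactor, for an open set of compositions in which every species has a positive density. For all mixtures we also prove a reciprocity law under $M\to-M$, and we sum the grand canonical series over the unit charges.
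\end{abstract}

\newpage

\section{Introduction and Summary}

Charges which repel each other logarithmically on a circle form one of the few interacting gases whose thermodynamics can be followed in detail. When all charges are equal, the partition function is a ratio of gamma functions at every temperature \cite{Dyson,mehta}, and its large-size expansion comes from Stirling's series. Much less is known about mixtures of positive charges. The mixture of charges $1$ and $2$ is solvable by Pfaffians at inverse temperature $\beta=1$ \cite{Forrester,RSX,ShumSinclair}. Its partition function on the circle then factorizes, and sharp limit theorems follow \cite{DHR}.

General positive integer charges were treated at $\beta=2$ by Jokela, J\"arvinen and Keski-Vakkuri \cite{JJK}. They expressed the canonical partition function as a finite sum over permutations, and as a differential operator acting on a Toeplitz determinant. These expressions are usable only for a few multiple charges. The asymptotics for many particles, the analytic properties of the thermodynamic limit and the summation of the grand canonical series were left open in \cite{JJK}. Later work has produced Berezin integral formulas \cite{Sinclair,WolffWells}, asymptotics for a fixed number of extra charges in a sea of unit charges \cite{JJKnpt,JJKelec}, and the leading mean-field behavior of heterogeneous gases \cite{GPT}. To our knowledge, an expansion of the partition function with three or more positive charges at positive densities has not been obtained at any $\beta>0$.

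In this paper we derive such an expansion at $\beta=2$. Let $\Xi_M$ be the part of the grand canonical partition function with total charge $M$, and write the fugacity of the charge $n$ as $M^{1-n^2}\zeta_n$, for $n=1,\ldots,m$. We prove four statements.
\begin{enumerate}
\item For every $M$ and $m$,
\be\label{main1}
 \Xi_M\ne0\qquad\mbox{if}\qquad \re\zeta_1>\sum_{n=2}^m\kappa_n|\zeta_n|^{1/n}\cos\frac{\pi-|\arg\zeta_n|}{n}\ .
\ee
The constants are explicit, with $\kappa_2=\sqrt2$ and $\kappa_n<1$ for $n\ge3$. A positive $\zeta_2$ drops out of the condition, however large it is.
\item For all charges, the cluster coefficients are polynomials in $M$ of definite parity. This yields the reciprocity law \eq{recip} and the rational form \eq{ZGsum} of the sum over the unit charges, which was conjectured from computer calculations in \cite{JJKM}.
\item For $\zeta_1=1$, and everywhere in the region \eq{main1},
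\be\label{main2}
 \log\Xi_M\sim Mp_0+\frac{p_1}{M}+\frac{p_2}{M^3}+\cdots
\ee
to all orders. The pressure $p_0$ and all corrections $p_j$ are analytic in the fugacities, so the region contains no phase transition.
\item The canonical partition function is given by \eq{ZCasy}, with a relative error of the order of the inverse of the smallest particle number. The double charges may carry any fraction of the total charge strictly between $0$ and $1$, and the higher charges a sufficiently small positive fraction.
\end{enumerate}

Several of our tools have a history. The proof of \eq{main1} follows the approach to Lee--Yang and Heilmann--Lieb theorems \cite{YangLee,HL} through Grace's theorem and stable polynomials \cite{Wagner,BB}, with differential operators acting on a determinant as in \cite{MSS}. That a circular gas can be replaced exactly by a lattice gas goes back to Gaudin \cite{Gaudin}. Lattice point counts were used for related unitary matrix integrals in \cite{AK}. The idea of combining polynomiality with an a priori bound to obtain a uniform expansion is that of \cite{CGTV}.

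The results have clear limits. We treat only $\beta=2$. Statement 2 holds for every mixture, but the others require the charges $n\ge3$ to be dilute. For instance, with $m=3$ and $\zeta_1=1$ we cover all $\zeta_2\ge0$ and $0\le\zeta_3<2048/243$. To first order in the fugacities this is about $10^{-3}$ triple charges per unit of total charge. The constants have not been optimized, and we do not know whether \eq{main2} holds for all positive fugacities.

The plan is the following. Section \ref{sec:setup} fixes the notation. In section \ref{sec:zeros} we generate $\Xi_M$ from a determinant and locate its zeros. Section \ref{sec:cluster} derives the exact results on the cluster coefficients. Section \ref{sec:limit} combines the two to obtain the asymptotics, with the estimates given in appendices \ref{appA} and \ref{appB}. Section \ref{sec:example} works out the first coefficients for the charges $1$, $2$ and $3$.

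\section{Setup}\label{sec:setup}

Take $N_n$ particles of charge $n$, for $n=1,\ldots,m$, where $m\ge2$. Particle $a$ has charge $q_a$ and sits at $e^{it_a}$. The Hamiltonian and the canonical partition function at $\beta=2$ are
\be
 H=-\sum_{a<b}q_aq_b\log|e^{it_a}-e^{it_b}|\ ,\qquad
 \ZC(N_1,\ldots,N_m)=\frac1{\prod_nN_n!}\int\prod_a\frac{dt_a}{2\pi}\,e^{-2H}\ .
\ee
We split the grand canonical series according to the total charge,
\be
 Z_{\rm G}=\sum_{M=0}^\infty Z_M\ ,\qquad
 Z_M(z_1,\ldots,z_m)=\sum_{\sum nN_n=M}\ZC(N_1,\ldots,N_m)\prod_nz_n^{N_n}\ .
\ee
On a circle of radius $R$ each term would acquire the factor $R^{M^2}\prod_nR^{(1-n^2)N_n}$. The thermodynamic limit, in which $R$ grows like $M$ at fixed fugacities, is therefore described by
\be
 \Xi_M(\zeta_1,\ldots,\zeta_m)=Z_M(z_1,\ldots,z_m)\ ,\qquad z_n=M^{1-n^2}\zeta_n\ .
\ee
Since $\ZC(M,0,\ldots,0)=1$, this is a monic polynomial of degree $M$ in $\zeta_1$. It is homogeneous in the sense that
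\be\label{homog}
 \Xi_M(w\zeta_1,w^2\zeta_2,\ldots,w^m\zeta_m)=w^M\,\Xi_M(\zeta_1,\ldots,\zeta_m)\ .
\ee
We shall use the abbreviations\footnote{One finds $\kappa_2=\sqrt2$ and $\kappa_3^3=243/256$. For $n\ge4$ we have $n^2\le2^n\le\prod_{j<n}(j!)^2$, so $\kappa_n\le n^{-1/n}$.}
\be
 \omega_n=\frac{2^{-n(n-1)}}{\prod_{j=0}^{n-1}(j!)^2}\ ,\qquad
 \kappa_n=n^2\Big(\frac{\omega_n}{n}\Big)^{1/n},\qquad
 h_n(\zeta)=|\zeta|^{1/n}\cos\frac{\pi-|\arg\zeta|}{n}\ ,
\ee
where $|\arg\zeta|\le\pi$. For $n\ge2$ the function $h_n$ is continuous and nonnegative.

\section{$\Xi_M$ and the zeros of a determinant}\label{sec:zeros}

The Boltzmann weight $e^{-2H}$ is the squared modulus of an $M\times M$ confluent Vandermonde determinant \cite{JJK}. Its rows are labeled by $k=1,\ldots,M$, and particle $a$ contributes the columns $\binom{k-1}{j}e^{ikt_a}$ with $j=0,\ldots,q_a-1$. By column operations we may replace $\binom{k-1}{j}$ by $(k-\frac{M+1}2)^j/j!$. Introduce vectors $v_j(t)\in\mathbb C^M$ with the components
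\be
 v_j(t)_k=M^{-1/2}u_k^j\,e^{ikt}\ ,\qquad u_k=\frac{2k-M-1}{M}\in(-1,1)\ .
\ee
Extracting the normalization of each column gives
\be\label{weight}
 e^{-2H}=\Big(\prod_aM^{q_a^2}\omega_{q_a}\Big)\,\Big|\det\big(v_j(t_a)\big)_{a,\ 0\le j<q_a}\Big|^2\ .
\ee

We generate \eq{weight} from the determinant of a general $M\times M$ matrix $X$. Let $\pat_P$ denote the derivative with respect to $X$ in the direction $P$. Along the line $X+sP$, the determinant and all its derivatives have degree at most ${\rm rank}\,P$ in $s$. Define
\be
 P_n(t)=\sum_{j=0}^{n-1}v_j(t)v_j(t)^\dagger\ ,\qquad
 D_n=M\omega_n\int\frac{dt}{2\pi}\,\frac{\pat_{P_n(t)}^{\,n}}{n!}\ .
\ee
Each $\pat_{vv^\dagger}$ squares to zero on the derivatives of $\det X$, so $\pat_{P_n}^n/n!$ acts on them as $\prod_{j<n}\pat_{v_jv_j^\dagger}$. For any $M$ vectors $y_i$ we have $\prod_i\pat_{y_iy_i^\dagger}\det X=|\det(y_1,\ldots,y_M)|^2$. Comparison with \eq{weight} shows that $\Xi_M$ is the value of $\exp(\sum_{n\ge1}\zeta_nD_n)\det X$ at $X=0$. Since $D_1=\pat_I$, where $I$ is the unit matrix,
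\be\label{gen}
 \Xi_M=\left.\exp\Big[\sum_{n=2}^m\zeta_nD_n\Big]\det X\right|_{X=\zeta_1I}\ .
\ee
This is a matrix version of the Toeplitz formula of \cite{JJK}. Its advantage is that all derivatives are taken in positive semidefinite directions.

The operator $\pat_{P_n(t)}^n$ is a trigonometric polynomial in $t$ of degree less than $nM$. Its average over the circle thus equals its average over $nM$ equally spaced points. Put $P_{nl}=P_n(2\pi l/nM)$ for $l=1,\ldots,nM$. The square of $\pat_{P_{nl}}^n$ acts as zero, so in \eq{gen} we may substitute
\be\label{prodform}
 e^{\zeta_nD_n}=\prod_{l=1}^{nM}\Big(1+K_n\frac{\pat_{P_{nl}}^n}{n!}\Big)\ ,\qquad K_n=\frac{\omega_n\zeta_n}{n}\ .
\ee
In the sum of the $P_{nl}$ over $l$ the off-diagonal entries cancel, and we get a bound which does not depend on $M$,
\be\label{frame}
 \sum_{l=1}^{nM}P_{nl}=n\,{\rm diag}\big(1+u_k^2+\cdots+u_k^{2n-2}\big)\le n^2I\ .
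\ee

Let us first see what a single factor of \eq{prodform} does. Let $f(s)=f_0+\cdots+f_ns^n$, with $n\ge2$, have no zeros in the half-plane $\re s>-R$. We claim that
\be\label{grace}
 f_0+Kf_n\ne0\qquad\mbox{if}\qquad R>h_n(K)\ .
\ee
This is a case of Grace's theorem, and it has a short direct proof. We have $f_0\ne0$, so we may assume $Kf_n\ne0$. Then $f=f_0\prod_{j=1}^n(1+s/\sigma_j)$ with $\re\sigma_j\ge R$. If $f_0+Kf_n=0$, then $\prod_j\sigma_j=-K$. The arguments $\phi_j\in(-\frac\pi2,\frac\pi2)$ of the $\sigma_j$ then satisfy $\sum_j|\phi_j|\ge\pi-|\arg K|$. As $\log\cos$ is concave and decreasing on $[0,\frac\pi2)$,
\be
 R^n\le\prod_j\re\sigma_j=|K|\prod_j\cos\phi_j\le h_n(K)^n\ ,
\ee
which contradicts the assumption on $R$.

Now we treat all the factors. Note that $n^2h_n(K_n)=\kappa_nh_n(\zeta_n)$. Under the condition in \eq{main1} we can therefore choose numbers $R_n>h_n(K_n)$ with $\sum_nn^2R_n<\re\zeta_1$. Consider
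\be\label{Fdef}
 F(s)=\det\Big(\zeta_1I+\sum_{n=2}^m\sum_{l=1}^{nM}s_{nl}P_{nl}\Big)\ .
\ee
If $\re s_{nl}>-R_n$ for all $n$ and $l$, the Hermitian part of this matrix is positive definite by \eq{frame}, and so $F(s)\ne0$. The degree of $F$ in $s_{nl}$ is at most $n$. By \eq{gen} and \eq{prodform}, we obtain $\Xi_M$ from $F$ by applying $f\mapsto f_0+K_nf_n$ to each variable $s_{nl}$ in turn. By \eq{grace}, the polynomial left after each step has no zeros when the remaining variables lie in their half-planes. After the last step we have $\Xi_M\ne0$. This proves \eq{main1}. The argument is unchanged if a positive semidefinite matrix is added to $\zeta_1I$ in \eq{gen} and \eq{Fdef}.

From now on we write $\zeta=(\zeta_2,\ldots,\zeta_m)$ and $\Xi_M(\zeta)=\Xi_M(1,\zeta_2,\ldots,\zeta_m)$. By \eq{homog}, $\Xi_M(\zeta)$ has no zeros in
\be\label{Omega}
 \Omega=\Big\{\zeta:\ \re w>\sum_{n=2}^m\kappa_nh_n(w^n\zeta_n)\ \mbox{ for some }w\in\mathbb C\Big\}\ .
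\ee
This set is open and star-shaped about the origin. It contains all nonnegative $\zeta$ with
\be
 \sum_{n=3}^m\kappa_n\cos(\pi/n)\,\zeta_n^{1/n}<1\ .
\ee
It also contains $(\zeta_2,0,\ldots,0)$ for all $\zeta_2\notin(-\infty,-\frac12]$, as one sees by taking $w=1$ or $w=e^{-i\arg\zeta_2/2}$. When only the charges $1$ and $2$ are present, all zeros in $\zeta_2$ are thus real and at most $-\frac12$.

\section{Cluster polynomial method}\label{sec:cluster}

In this section there is no restriction on the mixture. Let $\nu=(N_2,\ldots,N_m)\ne0$ and $\nu!=\prod_{n\ge2}N_n!$, and put
\be
 |\nu|=\sum_{n\ge2}N_n\ ,\quad Q=\sum_{n\ge2}nN_n\ ,\quad S=\sum_{n\ge2}n^2N_n\ ,\quad d=S-|\nu|+1\ .
\ee
At $X=I$, a product of derivatives $\pat_{yy^\dagger}$ of $\det X$ is the Gram determinant of the vectors $y$. Since $\|v_j\|\le1$, Hadamard's inequality applied to \eq{gen} gives
\be\label{apriori}
 |\Xi_M(\zeta)|\le\exp\Big(M\sum_{n\ge2}\omega_n|\zeta_n|\Big)\ .
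\ee
In terms of the unnormalized columns, \eq{gen} reads
\be\label{gram}
 \ZC(M-Q,\nu)=\frac1{\nu!}\int\prod_{a=1}^{|\nu|}\frac{dt_a}{2\pi}\,\det\big(y_e^\dagger y_{e'}\big)\ ,\qquad
 (y_{(a,j)})_k=\frac{(k-\frac{M+1}2)^j}{j!}\,e^{ikt_a}\ .
\ee
Here $a$ runs over the multiple charges only, and $e,e'$ run over the $Q$ pairs $(a,j)$ with $0\le j<q_a$. The formula holds for all $M\ge1$, both sides being zero for $M<Q$.

Expand the determinant in \eq{gram} over permutations $\Pi$. For each $e$ draw an edge from the particle of $e$ to the particle of $\Pi(e)$, and let $k_e\in\{1,\ldots,M\}$ be the summation index in $y_e^\dagger y_{\Pi(e)}$. A particle of charge $n$ has $n$ incoming and $n$ outgoing edges. The integral over its position requires the incoming and outgoing $k_e$ to have the same sum, so $k$ is a circulation on the graph. Both the sign of $\Pi$ and the sum over $k$ factorize over connected components. By the exponential formula,
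\be\label{cluster}
 \log Z_M(1,z_2,\ldots,z_m)=\sum_{\nu\ne0}b_\nu(M)\,z^\nu\ ,
\ee
where $b_\nu(M)$ is the contribution of the connected graphs to \eq{gram}.

Fix a connected graph, and let ${\cal P}$ be the polytope of its real circulations with $0\le k_e\le1$. The vertices of ${\cal P}$ are integral, because the incidence matrix of a directed graph is totally unimodular. Constant vectors are circulations. Hence the relative interior of ${\cal P}$ is given by $0<k_e<1$, and $\dim{\cal P}=Q-|\nu|+1$. After the shift $k_e\to k_e+1$, the graph contributes a rational constant times ${\cal E}(M-1)$, where
\be\label{Edef}
 {\cal E}(T)=\sum_{k\in T{\cal P}\cap\mathbb Z^Q}\ \prod_e\Big(k_e-\frac T2\Big)^{g_e}\ ,\qquad\sum_eg_e=S-Q\ ,
\ee
with nonnegative integers $g_e$ that depend only on $\Pi$.

We now use the weighted Ehrhart theorem \cite[Proposition 4.1]{BV}. Let $\varphi$ be a homogeneous polynomial of degree $g$ and ${\cal P}$ a lattice polytope. The theorem says that the sum of $\varphi$ over the lattice points of $T{\cal P}$, for integer $T\ge0$, is a polynomial in $T$ of degree at most $\dim{\cal P}+g$. For $T\ge1$, the value of this polynomial at $-T$ is $(-1)^{\dim{\cal P}+g}$ times the sum of $\varphi$ over the lattice points in the relative interior of $T{\cal P}$.

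The summand of \eq{Edef} is homogeneous in $(k,T)$. Expanding it in powers of $T$, we find that ${\cal E}$ is a polynomial of degree at most $d$, and that ${\cal E}(-T)$ is $(-1)^d$ times the sum \eq{Edef} restricted to the relative interior. For $T=M+1$ the restricted sum runs over $1\le k_e\le M$ and contains the factors $k_e-\frac{M+1}2$. This is exactly the sum we had before the shift, so ${\cal E}(-M-1)=(-1)^d{\cal E}(M-1)$. For $T=1$ the restricted sum is empty. We conclude that $b_\nu$ is a polynomial with rational coefficients, and
\be\label{parity}
 \deg b_\nu\le d\ ,\qquad b_\nu(-M)=(-1)^d\,b_\nu(M)\ ,\qquad b_\nu(0)=0\ .
\ee
In particular, $b_\nu$ is determined by the systems with $M\le\lceil d/2\rceil$.

It follows from \eq{cluster} that $\ZC(M-Q,\nu)$ is a polynomial in $M\ge0$ of degree at most $S$. These polynomials define $Z_M$, as a formal power series, also for negative $M$. Since $(-1)^d=-\prod_n(-1)^{(n-1)N_n}$, the parity in \eq{parity} becomes the reciprocity law
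\be\label{recip}
 Z_{-M}(1,z_2,z_3,z_4,\ldots)=\frac1{Z_M(1,-z_2,z_3,-z_4,\ldots)}\ .
\ee

This lets us sum $Z_{\rm G}$ over the unit charges. Let $n_*$ be the largest charge present in $\nu$. The right hand side of \eq{recip} contains only the $z_n$ with $n\le M$. The polynomial $\ZC(M-Q,\nu)$ therefore vanishes at all integers with $-n_*<M<Q$. Write it as $\ZC(N_1,\nu)=\sum_{\ell=0}^SC_\ell\binom{N_1+S-\ell}{S}$. The zeros at $N_1=-1,-2,\ldots,-(Q+n_*-1)$ remove $C_S,C_{S-1},\ldots$ one after another, and we arrive at
\be\label{ZGsum}
 \sum_{N_1=0}^\infty z_1^{N_1}\ZC(N_1,\nu)=\frac{\sum_{\ell=0}^{\ell_*}C_\ell\,z_1^\ell}{(1-z_1)^{S+1}}\ ,\qquad\ell_*=S-Q-n_*+1\ .
\ee
This is the form proposed in equations (30)--(32) of \cite{JJKM}. Evaluation at $M=-n_*$ identifies the last coefficient $C_{\ell_*}$ as the coefficient of $z^\nu$ in $1/Z_{n_*}(1,-z_2,-z_3,\ldots,-z_m)$.\footnote{We do not prove that $C_{\ell_*}\ne0$ in general. The bound on the degree is enough for the late-time upper bound on each term in \cite{JJKM}.}

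\section{The thermodynamic limit}\label{sec:limit}

Since $\Omega$ is star-shaped and free of zeros, $f_M=M^{-1}\log\Xi_M$ is a holomorphic function on $\Omega$ with $f_M(0)=0$. By \eq{cluster} and \eq{parity}, its Taylor coefficients are polynomials in $M^{-2}$,
\be\label{taylor}
 f_M(\zeta)=\sum_{\nu\ne0}\frac{b_\nu(M)}{M^d}\,\zeta^\nu\ ,\qquad
 \frac{b_\nu(M)}{M^d}=\sum_{j\ge0}\frac{b_{\nu,j}}{M^{2j}}\ .
\ee
Two steps lead from \eq{taylor} to an asymptotic expansion. We must bound the $b_{\nu,j}$ well enough to interchange the sums near $\zeta=0$. We must then carry the expansion to the rest of $\Omega$, where the Taylor series need not converge. Both steps are carried out in appendix \ref{appA}. The result is that the series $p_j(\zeta)=\sum_\nu b_{\nu,j}\zeta^\nu$ continue to holomorphic functions on $\Omega$, and that for every $J$
\be\label{expansion}
 \log\Xi_M(\zeta)=\sum_{j=0}^{J-1}M^{1-2j}p_j(\zeta)+\CO(M^{1-2J})\ ,
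\ee
uniformly on compact subsets of $\Omega$. Mittag-Leffler summation \cite[Theorem 32]{Hardy} recovers the functions at every point of $\Omega$ from their rational Taylor coefficients,
\be
 p_j(\zeta)=\lim_{\epsilon\to0^+}\sum_{\nu\ne0}\frac{b_{\nu,j}\,\zeta^\nu}{\Gamma(1+\epsilon|\nu|)}\ .
\ee

Notice that \eq{expansion} has neither a $\log M$ term nor a constant term.\footnote{The unit charges matter here. For a pure gas of $N$ charges $n$, Dyson's formula $\ZC=(n^2N)!/[N!\,(n^2)!^N]$ gives the constant term $\log n$.} By Cauchy's formula it may be differentiated term by term, so all joint cumulants of the particle numbers have expansions of the same form.

We turn to the canonical ensemble. Fix $0<x_-<x_+<\frac12$. We show in appendix \ref{appB} that there is an $\epsilon>0$ with the following property. Let $M=\sum_nnN_n$, and suppose that
\be\label{range}
 x_-\le N_2/M\le x_+\ ,\qquad 1\le N_n\le\epsilon M\quad(3\le n\le m)\ .
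\ee
Then the equations of state
\be\label{eos}
 r_n\frac{\pat p_0}{\pat r_n}(r)=\frac{N_n}{M}\ ,\qquad n=2,\ldots,m\ ,
\ee
have a unique solution $r\in\Omega$ in a real neighborhood of the corresponding segment of the positive $\zeta_2$ axis. Its components are positive, and the matrix $\chi_{nl}=(r_n\pat_{r_n})(r_l\pat_{r_l})p_0(r)$ is positive definite. With $N_*=\min_{n\ge2}N_n$ we have
\be\label{ZCasy}
 \ZC(N_1,\ldots,N_m)=\frac{e^{Mp_0(r)}}{\sqrt{\det(2\pi M\chi)}}\ \prod_{n=2}^m\bigg(\frac{M^{n^2-1}}{r_n}\bigg)^{N_n}\ \big[1+\CO(1/N_*)\big]
\ee
as $M\to\infty$, uniformly in the range \eq{range}. If some charge $n\ge3$ is absent, one sets $\zeta_n=0$ and leaves out that index.

\section{An example}\label{sec:example}

Let us take $m=3$ and label the cluster polynomials by $(N_2,N_3)$. The coefficients with a single multiple charge are known Selberg integrals \cite{JJKM},
\be
 b_{(1,0)}=\frac{M^2(M^2-1)}{12}\ ,\qquad b_{(0,1)}=\frac{M^3(M^2-1)^2(M^2-4)}{8640}\ .
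\ee
By \eq{parity}, $b_{(2,0)}=\ZC(M-4,2,0)-\frac12b_{(1,0)}^2$ is odd and of degree at most $7$. Using only $\ZC(0,2,0)=\frac12\binom84=35$, we find the values $0,-\frac12,-18,-165$ at $M=1,\ldots,4$. Hence
\be
 b_{(2,0)}=-\frac{M(M^2-1)(4M^2-1)(4M^2-9)}{1260}\ .
\ee
This gives $\ZC(1,2,0)=392$ and $\ZC(2,2,0)=2295$, in agreement with \cite{JJKM}.

Similarly, $b_{(1,1)}=\ZC(M-5,1,1)-b_{(1,0)}b_{(0,1)}$ is even and of degree at most $12$. Binomial expansion of the pair factors gives $\ZC(0,1,1)=\binom{12}6=924$ and
\be
 \ZC(1,1,1)=\sum_k(-1)^k\binom4{2+k}\binom6{3+k}\binom{12}{6+k}=21780\ .
\ee
The values of $b_{(1,1)}$ at $M=1,\ldots,6$ are thus $0,0,-6,-400,-7826,-81120$, and
\be
 b_{(1,1)}=-\frac{M^2(M^2-1)(M^2-4)(4M^2-1)(4M^2-9)(2M^2-7)}{623700}\ .
\ee
Two integrals over at most three particles have fixed $\ZC(N_1,1,1)$ for every $N_1$. Reading off the two highest coefficients of each polynomial, we get
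\begin{align}
 p_0&=\frac{\zeta_2}{12}+\frac{\zeta_3}{8640}-\frac{4\zeta_2^2}{315}-\frac{8\zeta_2\zeta_3}{155925}+\cdots\ ,\\
 p_1&=-\frac{\zeta_2}{12}-\frac{\zeta_3}{1440}+\frac{2\zeta_2^2}{45}+\frac{8\zeta_2\zeta_3}{14175}+\cdots\ ,
\end{align}
where the dots stand for the $\zeta_3^2$ terms and all terms of degree three or more.

\appendix

\section{Proof of the expansion of $\log\Xi_M$}\label{appA}

We start with two general bounds. Let $E\subset\Omega$ be compact. Since $\Omega$ is open and star-shaped, there is a bounded convex neighborhood $U$ of $[0,1]$ in $\mathbb C$ with $\overline U\cdot E\subset\Omega$. For $\zeta\in E$, the function $\lambda\mapsto f_M(\lambda\zeta)$ is holomorphic in $U$ and vanishes at $0$. Its real part is bounded above uniformly in $M$ and $\zeta$, by \eq{apriori}. Map $U$ conformally onto the unit disk, keeping $0$ fixed. The Borel--Carath\'eodory inequality then bounds $|f_M(\zeta)|$. Thus the $f_M$ are uniformly bounded on every compact subset of $\Omega$.

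Next let $\Delta\subset\Omega$ be a closed polydisk centered at $0$, and put $E'=\Delta\cup\overline U\cdot E$. The same conformal map and the three-circles theorem give an $\alpha\in(0,1)$, depending only on $E$, $U$ and $\Delta$, such that
\be\label{twoconst}
 \sup_E|g|\le\big(\sup_\Delta|g|\big)^\alpha\big(\sup_{E'}|g|\big)^{1-\alpha}
\ee
for every holomorphic $g$ on $\Omega$. We may decrease $\alpha$, and we take it irrational.

We now prove \eq{expansion} near the origin. Note that $|\nu|\le d\le m^2|\nu|$. Cauchy's estimate applied to \eq{taylor} gives a constant $C\ge1$ with $|b_\nu(M)|\le(CM)^d$ for all $\nu$ and all integers $M\ge0$. Interpolate $b_\nu$ at the nodes $0,1,\ldots,d$. On the complex circle $|M|=d$, the moduli of the Lagrange basis polynomials add up to at most
\be
 \sum_{i=0}^d\frac{(2d)^d}{i!\,(d-i)!}=\frac{(4d)^d}{d!}\le(4e)^d\ .
\ee
So $|b_\nu|\le(C_1d)^d$ on this circle, with $C_1=4eC$. Cauchy's estimate in the variable $M$ gives
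\be\label{coefbound}
 |b_{\nu,j}|\le C_1^d\,d^{2j}\ .
\ee
Consequently, for all integers $M\ge1$,
\be
 \bigg|\frac{b_\nu(M)}{M^d}-\sum_{j<J}\frac{b_{\nu,j}}{M^{2j}}\bigg|\le(J+2)\,C_1^d\Big(\frac{2d}{M}\Big)^{2J}\ .
\ee
For $M\ge2d$ this follows by summing \eq{coefbound} over $j\ge J$. For $M<2d$ it follows by bounding each term on the left separately. Choose the radius of $\Delta$ smaller than $C_1^{-m^2}$. We can then multiply by $\zeta^\nu$ and sum over $\nu$, which gives
\be\label{local}
 f_M=\sum_{j<J}p_jM^{-2j}+\CO(M^{-2J})\qquad\mbox{uniformly on }\Delta\ .
\ee
It is essential for the next step that $\Delta$ does not depend on $J$.

To pass from $\Delta$ to $E$ we use Richardson extrapolation. Fix $J$, and define holomorphic functions $A_{j,M}$ on $\Omega$ by the linear equations
\be\label{rich}
 f_{iM}=\sum_{j=0}^{J-1}A_{j,M}\,(iM)^{-2j}\ ,\qquad i=1,\ldots,J\ .
\ee
The Vandermonde matrix $(i^{-2j})$ is invertible, so $M^{-2j}A_{j,M}$ is a linear combination of $f_M,\ldots,f_{JM}$ with coefficients independent of $M$. Hence $A_{j,M}=\CO(M^{2j})$ on $E'$. By \eq{local}, $A_{j,M}=p_j+\CO(M^{2j-2J})$ on $\Delta$. Applying \eq{twoconst} to a difference, we find
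\be\label{cauchy}
 \sup_E|A_{j,M'}-A_{j,M}|=\CO(M^{2j-2J\alpha})\qquad\mbox{for }M\le M'\le2M\ .
\ee
If $j<J\alpha$, sum \eq{cauchy} along $M,2M,4M,\ldots$. This shows that $A_{j,M}$ converges uniformly on $E$ to a limit $A_j$, with error $\CO(M^{2j-2J\alpha})$. If $j>J\alpha$, sum \eq{cauchy} along $M,\lceil M/2\rceil,\ldots,1$. This shows that $A_{j,M}=\CO(M^{2j-2J\alpha})$ on $E$. The equation $i=1$ of \eq{rich} now becomes
\be
 f_M=\sum_{j<J\alpha}A_jM^{-2j}+\CO(M^{-2J\alpha})\qquad\mbox{uniformly on }E\ .
\ee
Here $\alpha$ is fixed and $J$ is arbitrary, so the expansion holds to all orders. The coefficients of an asymptotic expansion are unique. The $A_j$ are therefore independent of $J$ and $E$, and they agree with $p_j$ on $\Delta$. They are holomorphic, being locally uniform limits of holomorphic functions. This proves \eq{expansion}.

\section{The saddle point for $\ZC$}\label{appB}

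We first need some facts on the axis $\zeta_3=\cdots=\zeta_m=0$. By section \ref{sec:zeros}, there $\Xi_M=\prod_i(1+\lambda_i\zeta_2)$ with $\lfloor M/2\rfloor$ numbers $\lambda_i\in(0,2]$. The moments of the measures $M^{-1}\sum_i\delta_{\lambda_i}$ converge by \eq{taylor}. These measures thus tend to a measure $\mu$ of mass $\frac12$ on $[0,2]$, and
\be
 \bar p(\zeta_2)\equiv p_0(\zeta_2,0,\ldots,0)=\int\log(1+\lambda\zeta_2)\,d\mu(\lambda)\ .
\ee
Dyson's formula for $N=M/2$ double charges gives $\ZC=(4N)!/(24^NN!)\ge N^{3N}/24^N$. Hence $\bar p(r_2)\ge\frac12\log(r_2/192)$ for all $r_2>0$, and $\mu$ can have no atom at $0$. The density $r_2\bar p'(r_2)$ therefore increases from $0$ to $\frac12$ along the positive axis, and
\be
 V(r_2)\equiv(r_2\pat_{r_2})^2\bar p=\int\frac{\lambda r_2}{(1+\lambda r_2)^2}\,d\mu>0\ .
\ee

For $n\ge3$ let $\gamma_n(\zeta_2)$ be the value of $\pat p_0/\pat\zeta_n$ on the axis. We claim that $\gamma_n(r_2)>0$ for $r_2>0$. By the remark after the proof of \eq{main1}, $e^{r_2D_2}\det X$ is nonzero at $X=\zeta_1I+sP_n(0)$ when $s>0$ and $\re\zeta_1>0$. Divide by $s^n$ and let $s\to\infty$. By rotation invariance the limit is $(M\omega_n)^{-1}\pat\Xi_M/\pat\zeta_n$ at $(\zeta_1,r_2,0,\ldots,0)$. For $M\ge n$ this is not identically zero in $\zeta_1$, so by Hurwitz's theorem it has no zeros with $\re\zeta_1>0$.

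By \eq{homog}, $\pat f_M/\pat\zeta_n$ is then nonzero on the axis for $\zeta_2\notin(-\infty,0]$. Its limit $\gamma_n$ is not identically zero, because \eq{gram} gives $\gamma_n(0)=\omega_n\det\big(\frac12\int_{-1}^1u^{i+j}du\big)_{0\le i,j<n}>0$. A second use of Hurwitz's theorem shows that $\gamma_n(r_2)\ne0$. It is a limit of positive numbers, and the claim follows.

Consider the real map $r\mapsto(r_n\pat p_0/\pat r_n)_{n\ge2}$. It is injective on the positive axis, where its Jacobian is triangular with the positive diagonal entries $V/r_2,\gamma_3,\ldots,\gamma_m$. It is therefore a diffeomorphism near any compact segment of that axis. For small $\epsilon$ this gives the solution of \eq{eos}. The component $r_2$ stays in a fixed compact subset of $(0,\infty)$, and each $r_n$ lies between two positive constant multiples of $N_n/M$. In particular, $\rho=\sum_{n\ge3}r_n$ is $\CO(\epsilon)$.

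By Cauchy's formula,
\be\label{torus}
 \ZC=\prod_{n\ge2}\bigg(\frac{M^{n^2-1}}{r_n}\bigg)^{N_n}\int_{[-\pi,\pi]^{m-1}}\Xi_M(re^{i\theta})\prod_{n\ge2}e^{-iN_n\theta_n}\frac{d\theta_n}{2\pi}\ ,
\ee
where $re^{i\theta}$ has the components $r_ne^{i\theta_n}$. Put $w=e^{-i\theta_2/2}$ and $B=1+\lambda r_2$. From $|w^2+\lambda r_2|^2=B^2-2\lambda r_2(1-\cos\theta_2)$ we get $|w^2+\lambda r_2|\le B-\lambda r_2(1-\cos\theta_2)/B$. Using also $\log x\le\log B+(x-B)/B$, we find for $0\le\eta\le1$
\be\label{decay}
 \int\log\big|(w+\eta)^2+\lambda r_2\big|\,d\mu\le\bar p(r_2)-V(r_2)(1-\cos\theta_2)+\tfrac32\eta\ .
\ee
We split \eq{torus} at $|\theta_2|=\delta$, where $\delta\le1$ will be fixed shortly.

Take first $|\theta_2|\le\delta$. For small $\rho$, the point $re^{i\theta}$ stays in a fixed compact subset of $\Omega$. Write
\be\label{split}
 p_0(re^{i\theta})=\bar p(r_2e^{i\theta_2})+\sum_{n\ge3}\gamma_n(r_2)\,r_ne^{i\theta_n}+{\cal R}(\theta)\ .
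\ee
For $n,l\ge3$ the remainder satisfies
\begin{gather}
 \pat_{\theta_2}^2{\cal R}=\CO(\rho)\ ,\qquad\pat_{\theta_2}\pat_{\theta_n}{\cal R}=\CO(r_n)\ ,\nonumber\\
 \pat_{\theta_n}\pat_{\theta_l}{\cal R}=\CO(r_nr_l)+\delta_{nl}\,\CO\big(r_n(\rho+\delta)\big)\ .
\end{gather}
Since $\re{\cal R}$ is even in $\theta$, Taylor's formula and the Cauchy--Schwarz inequality bound $|\re{\cal R}(\theta)-{\cal R}(0)|$ by a constant times $(\sqrt\rho+\delta)\sum_{n\ge2}r_n\theta_n^2$. The other terms of \eq{split} are controlled by \eq{decay} with $\eta=0$ and by $\gamma_n>0$. We can therefore fix $\delta$ and $c>0$ so that, for all small $\rho$,
\be\label{near}
 \re p_0(re^{i\theta})\le p_0(r)-c\sum_{n\ge2}r_n\theta_n^2\ ,\qquad|\theta_2|\le\delta\ .
\ee
In particular, the eigenvalues of the matrix $\chi_{nl}/\sqrt{r_nr_l}$ are bounded below by a positive constant. They are also bounded above, since $\chi_{nl}=\CO(\min(r_n,r_l))$.

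For $|\theta_2|\ge\delta$ the torus may leave $\Omega$. By \eq{homog}, $|\Xi_M(re^{i\theta})|=|G(w)|$, where $G(\xi)$ is $\Xi_M$ evaluated at $\zeta_1=\xi$, $\zeta_2=r_2$ and $\zeta_n=w^nr_ne^{i\theta_n}$ for $n\ge3$. By \eq{main1}, all zeros of the polynomial $G$ have real part at most $\sigma=\sum_{n\ge3}\kappa_nr_n^{1/n}$. Fix $\eta\in(0,1]$ and take $\rho$ so small that $2\sigma\le\eta$. Since $\re w\ge0$, the point $W=w+\eta$ is at least as far from each zero as $w$ is. Hence $|G(w)|\le|G(W)|$.

The points $(r_2W^{-2},0,\ldots,0)$ lie in a compact subset of $\Omega$ which depends on $\eta$. For small $\rho$, \eq{homog} and \eq{expansion} therefore give
\be
 \frac1M\log|G(W)|=\int\log|W^2+\lambda r_2|\,d\mu+\CO_\eta(\rho+M^{-2})\ .
\ee
Now use \eq{decay} and $p_0(r)=\bar p(r_2)+\CO(\rho)$. Choose first $\eta$ and then $\epsilon$ small enough. For large $M$ we obtain $|\Xi_M(re^{i\theta})|\le e^{M(p_0(r)-c')}$ with a constant $c'>0$. The region $|\theta_2|\ge\delta$ thus makes an exponentially small relative contribution to \eq{ZCasy}.

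It remains to evaluate the integral over $|\theta_2|\le\delta$. By \eq{expansion}, the integrand there is $e^{Mp_0(r)+\psi}[1+\CO(1/M)]$, where
\be
 \psi=M\big[p_0(re^{i\theta})-p_0(r)\big]-i\sum_{n\ge2}N_n\theta_n\ .
\ee
Use the variables $s_n=\sqrt{Mr_n}\,\theta_n$. The linear term of $\psi$ vanishes by \eq{eos}, and $\re\psi\le-c|s|^2$ by \eq{near}. Every $\theta$-derivative of $p_0(re^{i\theta})$ which involves $\theta_n$ is $\CO(r_n)$. Hence the $s$-derivatives of $\psi$ of order $k\ge3$ are $\CO(N_*^{1-k/2})$. Let $\psi_2$ and $\psi_3$ be the quadratic and cubic Taylor terms of $\psi$. Then
\be
 \big|e^\psi-e^{\psi_2}(1+\psi_3)\big|\le\frac{\rm const}{N_*}\,\big(|s|^4+|s|^6\big)\,e^{-c|s|^2}\ .
\ee
The range of $s$ is a symmetric box whose sides are at least a constant times $\sqrt{N_*}$. The term with $\psi_3$ is odd and integrates to zero. The Gaussian term gives $\det(2\pi M\chi)^{-1/2}$, with a relative error exponentially small in $N_*$. Inserting this in \eq{torus} proves \eq{ZCasy}.

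\end{document}
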